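\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fam}{\mathfrak{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lag}{\mathsf{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varpi}

\begin{document}
\title[Explicit zero-free regions in every degree]{Explicit zero-free regions for automorphic $L$-functions and their Dirichlet twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11F66}
\keywords{zero-free region, automorphic $L$-functions, Dirichlet characters, Laguerre polynomials}

\begin{abstract}
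Let $\pi$ be a cuspidal representation of $\GL_n$ over $\mathbb Q$, $n\ge2$, with analytic conductor $C(\pi,t)$. Apart from one possible real zero, $L(s,\pi)$ does not vanish when $\Re s\ge 1-1/(6.75\,n\log C(\pi,\Im s))$. The best previous constant was $66n+99$. For the twists of a fixed self-dual $\pi$ by non-real Dirichlet characters of large modulus, we obtain Kadiri's region for Dirichlet $L$-functions with the constant $2.28$ per degree in place of $5.60$.
\end{abstract}
\maketitle

\section{Introduction}

This article extends to every degree and every conductor the following theorem of Kadiri \cite{Kad}: if $\chi$ is a primitive character modulo $q$ and $3\le q\le 400\,000$, then $L(s,\chi)$ has no zero in the region
\begin{equation}\label{kadiri}
\Re s\ge 1-\frac1{5.60\log(q\max(1,|\Im s|))}.
\end{equation}
Let $\Fam_n$ be the set of unitary cuspidal automorphic representations of $\GL_n(\mathbb A_{\mathbb Q})$ whose central character is trivial on the positive reals. Thus $\Fam_1$ is the set of primitive Dirichlet characters. If $\pi$ has conductor $q_\pi$ and archimedean factor $\prod_{j}\Gamma_\R(s+\mu_j)$, where $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, we put
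\[
C(\pi,t)=q_\pi\prod_{j=1}^n(3+|\mu_j+it|),\qquad C(\pi)=C(\pi,0).
\]

\begin{thm}\label{thm1}
Let $n\ge2$ and $\pi\in\Fam_n$. Then $L(s,\pi)$ has at most one zero in the region
\[
\Re s\ge 1-\frac1{6.75\,n\log C(\pi,\Im s)}.
\]
If there is one, then it is real and simple, and $\pi$ is self-dual.
\end{thm}

The best earlier result that we know in this generality is due to Wattanawanichkul \cite[Theorem 1.1]{Wat}, who works over any number field. It has $33(2n+3)$ in place of $6.75n$, and the larger quantity $C(\pi)(3+|t|)^n$ in place of $C(\pi,t)$.

Degree one is omitted because it is no longer open. Kadiri's constant had replaced McCurley's $9.65$ \cite{Mc}. In 2026 the half-plane $\Re s>7/8$ \cite{OAI} and then the Generalized Riemann Hypothesis \cite{Al} were established for Dirichlet $L$-functions; see \cite{Ban,Liu} for written accounts. So \eqref{kadiri} holds for all $q$, and we add nothing for Dirichlet $L$-functions themselves. For a general cusp form of degree $n\ge2$, to our knowledge, no region of a wider shape than \eqref{kadiri} is known.

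The constant is smaller when there is a self-dual factor.

\begin{thm}\label{thm2}
Let $\pi\in\Fam_m$ be self-dual and let $\pi'\in\Fam_n$, with $\pi'\ne\pi$ and $m+n\ge3$. Put
\[
\cL(t)=(m+2n-1)\log C(\pi)+(2m+4n-3)\log C(\pi',t).
\]
If $\pi'$ is not self-dual, or if $|t|\ge1$, then $L(\sigma+it,\pi\times\pi')\ne0$ for
\[
\sigma\ge1-\frac1{2.42\,\cL(t)}.
\]
If $\pi'$ is self-dual, then the region $\sigma\ge1-1/(4\cL(t))$, $|t|\le1$, contains at most one zero, which is real and simple.
\end{thm}

The denominators here are at most $9.68(m+n)$ and $16(m+n)$ times $\log(C(\pi)C(\pi')(3+|t|)^n)$. The corresponding constants in \cite[Theorems 1.2, 1.3]{Wat} are $28(m+n)$ and $66(m+n)$. For newforms of even weight $k$, squarefree level $N$ and trivial character, Creech et al.\ \cite{CHK} have the denominator $16.7053\log(kN|t|)$ when $|t|\ge1$, and they also exclude the real zero. For $|t|\geq 1$, Theorem \ref{thm2} gives $7.26\log N+14.52\log k+12.1\log|t|+O(1)$.

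Now let $\pi'$ be a Dirichlet character modulo $q$. The coefficient of $\log q$ in the first region of Theorem \ref{thm2} is $4.84+2.42/m$ per degree, which is below $5.60$ when $m\ge4$. For large moduli we can do better in every degree.

\begin{thm}\label{thm3}
Let $n\ge2$ and let $\pi\in\Fam_n$ be self-dual. There is a number $Q_0(\pi)$ with the following property. Let $\chi$ be a primitive character modulo $q$, let $q\max(1,|t|)\ge Q_0(\pi)$, and suppose that $\chi$ is not real or that $|t|\ge1$. Then $L(\sigma+it,\pi\otimes\chi)\neq0$ for
\[
\sigma\ge1-\frac1{2.28\,n\log(q\max(1,|t|))}.
\]
\end{thm}

Only Theorem \ref{thm3} uses the recent results on Dirichlet $L$-functions, and we do not compute $Q_0(\pi)$. None of the theorems needs the Ramanujan conjecture or a numerical verification of zeros. They fall short of a zero-free half-plane in degree $n\geq 2$, and they do not remove the possible real zero.

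Let us describe the method. As usual, a zero is shifted to the point $1-\eta$ and placed in a product $F(s)=\sum b(k)k^{-s}$ whose logarithm has non-negative coefficients. Products of this kind go back to de la Vall\'ee Poussin; in higher degree see \cite{HR}, \cite[Theorem 5.10]{IK} and Brumley's appendix to \cite{HB}. Suppose that $F$ has conductor $q_F$, a pole of order $r$ at $1$, and a zero of order $r+1$ at $1-\eta$. The classical proof, like Kadiri's smoothed form of it, now passes to $F'/F$. We keep $F$ itself. The function $F(1+z)z^r(z+\eta)^{-r-1}$ has no pole, and its rational factor is the Laplace transform of $e^{-\eta y}\Lag_r(\eta y)$, where $\Lag_r$ is the Laguerre polynomial. Roughly speaking, the functional equation then gives
\[
\sum_{k\le\sqrt{q_F}}\frac{b(k)}k\,e^{-\eta y_k}\Lag_r(\eta y_k)\approx0,\qquad y_k=\log\frac{\sqrt{q_F}}k.
\]
Since $b(k)\ge0$, the number $\frac12\eta\log q_F$ must reach the first zero of $\Lag_r$. For $r=3$ this zero is $0.4157\ldots$, whereas the unrefined classical argument gives $(2-\sqrt3)^2=0.0717\ldots$. Proposition \ref{exact} is the exact form of this identity.

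The use of the coefficients of $\zeta(s)L(s,\chi)$ to separate real zeros is due to Pintz \cite{Pin}, and corresponds to $r=1$. Pairing a zero with its reflection in the critical line is an idea of Stechkin \cite{St}. What we add is the treatment of poles of higher order, and a way to lower the order of the pole by a fractional amount.

\section{Known results about Rankin--Selberg $L$-functions}

\subsection{Analytic properties}
In this section $\pi$ and $\pi'$ are unitary cuspidal representations of degrees $m$ and $n$, not necessarily normalized. We write $\pi[t]=\pi\otimes|\det|^{it}$, so that $L(s,\pi[t]\times\pi')=L(s+it,\pi\times\pi')$ and $C(\pi[t])=C(\pi,t)$.

The following facts are due to Jacquet, Piatetski-Shapiro, Shalika, Shahidi and others. See \cite[Section 2]{Wat} and \cite{Sha,GS,MS}, and \cite{BH99} for the last assertion.

\begin{thm}\label{RS}
The function $L(s,\pi\times\pi')$ has no zero with $\Re s\geq 1$. For $\Re s>1$ there is an absolutely convergent expansion
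\[
\log L(s,\pi\times\pi')=\sum_{k\ge2}\frac{\Lambda(k)a_{\pi\times\pi'}(k)}{k^s\log k}.
\]
There are a conductor $q_{\pi\times\pi'}$ and $mn$ parameters $\mu$, with $\Re\mu\ge-1+\frac1{m^2+1}+\frac1{n^2+1}$, such that
\[
L^*(s,\pi\times\pi')=q_{\pi\times\pi'}^{s/2}\prod_\mu\Gamma_\R(s+\mu)\,L(s,\pi\times\pi')
\]
is meromorphic of order $1$ and bounded at infinity in vertical strips. It is entire unless $\pi'=\wt\pi[t]$ for some real $t$, in which case it has simple poles at $-it$ and $1-it$. Finally,
\[
L^*(s,\pi\times\pi')=wL^*(1-s,\wt\pi\times\wt\pi')=w\,\overline{L^*(1-\bar s,\pi\times\pi')},
\]
where $|w|=1$, and $w=1$ if $\pi'=\wt\pi$.
\end{thm}

Let $F$ be a finite product of such functions. We define $a_F(k)$ by adding the coefficients, $q_F$ and $F^*$ by multiplying, and the parameters $\mu$ of $F$ by taking all those of the factors. We set
\[
G_F(v)=\sum_\mu e^{-\mu v},\qquad \cA(F)=\frac12\log q_F+\frac12\sum_\mu\log\frac{3+|\mu|}{2\pi}.
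\]
Both are additive in $F$. We abbreviate $\cA(L(s,\pi\times\pi'))$ to $\cA(\pi\times\pi')$, and similarly for $G$ and for standard $L$-functions.

\subsection{Positivity and conductors}
\begin{lem}\label{gram}
Let $\pi_1,\dots,\pi_l$ be unitary cuspidal and let $x_1,\dots,x_l\ge0$. For every prime power $k$ and every $v>0$,
\[
\sum_{i,j}x_ix_j\,a_{\pi_i\times\wt\pi_j}(k)\ge0\qquad\text{and}\qquad\sum_{i,j}x_ix_j\,G_{\pi_i\times\wt\pi_j}(v)\ge0.
\]
\end{lem}
For integers $x_i$ the first inequality is \cite[Lemma a]{HR}, applied to an isobaric sum. The general case follows by homogeneity and continuity. The second inequality is proved in Section \ref{complements}.

Bushnell and Henniart proved that
\begin{equation}\label{BH}
q_{\pi\times\pi'}\le q_\pi^{\,n}q_{\pi'}^{\,m},\qquad q_{\pi\times\pi}\le q_\pi^{2m-1},\qquad q_{\pi\times\wt\pi}\le q_\pi^{2m-2};
\end{equation}
see \cite{BH97}, and \cite[Appendix B]{BTZ} for the last bound. In Section \ref{complements} we add the archimedean factors and obtain the following.

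\begin{lem}\label{cond}
We have $2\cA(\pi)\le\log C(\pi)-1.83m$ and
\begin{align*}
2\cA(\pi\times\pi')&\le n\log C(\pi)+m\log C(\pi')-2.93mn,\\
2\cA(\pi\times\pi)&\le(2m-1)\log C(\pi)-2.93m(m-1)-1.14m,\\
2\cA(\pi\times\wt\pi)&\le(2m-2)\log C(\pi)-2.93m(m-1)-0.22m.
\end{align*}
\end{lem}

\subsection{Sums over primes}
For $X\ge1$,
\begin{equation}\label{mertens}
\log X-1\le\sum_{k\le X}\frac{\Lambda(k)}k\le\log X.
\end{equation}
The lower bound follows from $N\sum_{k\le N}\Lambda(k)/k\ge\log N!\ge N\log(N+1)-N$ with $N=\lfloor X\rfloor$. The upper bound is checked directly for $X<32$. For $X\ge32$ it follows from the estimate $\sum_{p\le X}(\log p)/p<\log X-1.33+1/\log X$ of \cite[(3.23)]{RS}, since the higher prime powers contribute less than $0.76$.

Let $\psi$ be a primitive character of conductor at most $q$, and let $\tau$ be real. Let $\delta_\psi=1$ if $\psi$ is trivial and $\delta_\psi=0$ otherwise. The Riemann Hypothesis for $L(s,\psi)$ \cite{Al} gives, by the explicit formula, for $X\ge2$,
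\begin{equation}\label{GRH}
\sum_{k\le X}\Lambda(k)\psi(k)k^{-i\tau}=\delta_\psi\frac{X^{1-i\tau}}{1-i\tau}+O\big(X^{1/2}\log^2(Xq(|\tau|+2))\big).
\end{equation}
Any fixed exponent below $1$, such as the $7/8$ of \cite{OAI}, would serve equally well.

\section{Setting up the argument}

\subsection{Notation}
We call a product $F$ \emph{admissible} if $F^*(s)=F^*(1-s)$, $a_F\ge0$ and $G_F\ge0$. A \emph{minorant} of $F$ is a series
\[
Z(s)=\exp\Big(\sum_{k\ge2}\frac{\Lambda(k)c(k)}{k^s\log k}\Big)\quad\text{with}\quad0\le c(k)\le a_F(k).
\]
The choice $Z=1$ is always allowed. Write $Z(1+z)=\int e^{-zu}\,d\nu(u)$, where $\nu$ is a non-negative measure on $[0,\infty)$ with mass $1$ at $0$. Put
\[
N(u)=\nu([0,u]),\qquad M(u)=\int_0^uN(v)\,dv,\qquad\Psi(u)=\sum_{k\le e^u}\frac{\Lambda(k)c(k)}k.
\]
Comparing coefficients in $Z'=Z\cdot Z'/Z$ gives
\begin{equation}\label{NM}
uN(u)-M(u)=\int_{[0,u]}v\,d\nu(v)=\int_{[0,u]}\Psi(u-v)\,d\nu(v).
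\end{equation}
The symbol $*$ denotes additive convolution. The Laguerre polynomials are $\Lag_r^{(\alpha)}(x)=\sum_j\binom{r+\alpha}{r-j}(-x)^j/j!$, and $\Lag_r=\Lag_r^{(0)}$.

\subsection{A non-negative density}
Since $\Re\frac{\Gamma'}\Gamma(w)\le\log|w|$ for $\Re w\ge\frac12$ (see Section \ref{complements}), an admissible $F$ with minorant $Z$ satisfies
\begin{equation}\label{logder}
\frac{(F^*)'}{F^*}(3)\le\frac{(F^*/Z)'}{F^*/Z}(3)\le\cA(F).
\end{equation}

\begin{lem}\label{density}
Let $F$ be admissible with minorant $Z$. Let $W$ be the Laplace transform of a non-zero, finite, non-negative measure on $[0,\infty)$. Then there is a function $h\ge0$ such that
\begin{equation}\label{defh}
\frac{F^*(1+z)W(z)}{Z(1+z)}=\int_\R h(y)e^{zy}\,dy\qquad(\Re z>0).
\end{equation}
Moreover, for every $A\ge\max(\frac12,\cA(F))$,
\begin{equation}\label{conc}
\int_\R e^{y-A}h(y)\,dy\le\int_\R\min(1,e^y)h(y)\,dy.
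\end{equation}
\end{lem}
\begin{proof}
Let $F_\infty(s)=\prod_\mu\Gamma_\R(s+\mu)$. As $G_F$ is real, the parameters are stable under conjugation, so $F_\infty(\sigma)>0$ for $\sigma>1$. Integrating twice the formula $(\log\Gamma_\R)''(s)=\int_0^\infty ve^{-sv}(1-e^{-2v})^{-1}dv$, we get
\[
\log\frac{F_\infty(\sigma+it)}{F_\infty(\sigma)}=it\frac{F_\infty'}{F_\infty}(\sigma)+\int_0^\infty(e^{-itv}-1+itv)\frac{e^{-\sigma v}G_F(v)}{v(1-e^{-2v})}\,dv.
\]
By the L\'evy--Khintchine formula, $t\mapsto F_\infty(\sigma+it)$ is positive definite. So are the other factors on the left of \eqref{defh}, on each vertical line, because $F/Z$ has non-negative Dirichlet coefficients. The product is integrable on such lines by Stirling's formula. Its inverse transform $h$ is therefore non-negative, and by Cauchy's theorem it does not depend on the line.

Since $W'(2)\le0$, \eqref{logder} gives $\int(y-A)e^{2(y-A)}h(y)\,dy\le0$. The function $e^u-ue^{2u}$ has its maximum $1$ at $u=0$, and it is at most $(1+e^{-1})e^u$. At $u=y-A$ it is thus at most $\min(1,e^y)$. Integrating against $h$ gives \eqref{conc}.
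\end{proof}

\subsection{An exact formula}
\begin{lem}\label{odd}
Keep the notation of Lemma \ref{density}. Let $K$ be a rational function with $K(-1-z)=-K(z)$ and $K(\infty)=0$. Let $c>0$, and assume that $F^*(1+z)K(z)$ is holomorphic for $-\frac12\le\Re z\le c$. If $Z(1+z)K(z)/W(z)=\int_\R g(y)e^{-zy}dy$, with absolute convergence on $\Re z=c$, then
\[
\int_\R g(y)h(y)\,dy=0.
\]
\end{lem}
\begin{proof}
By Fubini's theorem, the integral equals $\frac1{2\pi i}\int_{\Re z=c}F^*(1+z)K(z)\,dz$. The integrand changes sign under $z\mapsto-1-z$, so it is holomorphic for $-1-c\le\Re z\le c$. It tends to $0$ at infinity in this strip. Moving the line to $\Re z=-1-c$ shows that the integral is equal to its negative.
\end{proof}

\subsection{An explicit inequality}
Let $r\le5$ and $0<\eta_j\le\eta\le\frac1{20}$ for $1\leq j\leq r$. Let $t_1,\dots,t_r$ be real numbers such that the list of pairs $(\eta_j,t_j)$ is stable under $t\mapsto-t$ and
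\begin{equation}\label{trig}
\sum_{j=1}^r(e^{\eta_jv}-1)\cos(t_jv)\ge0\qquad(v>0).
\end{equation}
Define $P$, the real function $\vartheta$, and the weight $\ell$ by
\begin{gather*}
P(z)=\prod_{j=1}^r\frac{z-it_j}{z+\eta_j-it_j}=1+\int_0^\infty\vartheta(y)e^{-zy}\,dy,\\
P(z)\Big(\frac1{z+\eta}+\frac1{z+1-\eta}\Big)=\int_0^\infty\ell(y)e^{-zy}\,dy.
\end{gather*}

\begin{prop}\label{exact}
Let $F$ be admissible with minorant $Z$, and assume that $F^*(1+z)P(z)/(z+\eta)$ is holomorphic for $\Re z\ge-\frac12$. Then $\cA(F)\ge\frac12$, and there is a probability density $H$ on $[0,\infty)$ such that
\begin{equation}\label{main}
H(y)\le e^{\cA(F)-y}\qquad\text{and}\qquad\int_0^\infty H(y)\,(\nu*\ell)(y)\,dy=0.
\end{equation}
\end{prop}
\begin{proof}
The function
\[
\Xi(z)=\frac{F^*(1+z)P(z)P(-1-z)}{(z+\eta)(z+1-\eta)}
\]
is entire of order $1$, invariant under $z\mapsto-1-z$, and has no zero with $\Re z>0$. Hadamard's factorization gives $\Re\frac{\Xi'}\Xi(2)\ge0$. At $z=2$, each index $j$ contributes at most $\eta/4+\eta/8$ in modulus to the logarithmic derivative of $P(z)P(-1-z)$. So \eqref{logder} yields
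\[
\cA(F)\ge\frac1{2+\eta}+\frac1{3-\eta}-\frac{15}8\eta>\frac12.
\]
Next,
\[
\log P(-1-z)=\int_0^\infty\sum_j(e^{\eta_jv}-1)\cos(t_jv)\,e^{-(1+z)v}\frac{dv}v.
\]
By \eqref{trig}, we may therefore take $W(z)=P(-1-z)/(2+z)$ in Lemma \ref{density}. We apply Lemma \ref{odd} with $c=\frac12$ and
\[
K(z)=\frac{P(z)P(-1-z)}{(1-z)(2+z)}\Big(\frac1{z+\eta}+\frac1{z+1-\eta}\Big).
\]
Here $g(u)=\int_{\max(u,0)}^\infty(\nu*\ell)(y)e^{u-y}dy$. This gives the identity in \eqref{main} for
\[
H(y)=\frac1I\int_{-\infty}^ye^{u-y}h(u)\,du,\qquad I=\int_\R\min(1,e^u)h(u)\,du.
\]
We have $\int_0^\infty H=1$, and the upper bound for $H$ follows from \eqref{conc}.
\end{proof}

\section{Outline of the proof of the zero-free regions}

\subsection{Four configurations of poles and zeros}
By \eqref{main}, the function $\nu*\ell$ cannot stay positive much beyond $y=\cA(F)$. In Section \ref{details} we turn this into the following bounds. Only poles with $\Re s>0$ are listed.

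\begin{prop}\label{four}
Let $F$ be admissible, let $\cA=\cA(F)$, and let $0<\eta\le\frac1{20}$.
\begin{enumerate}
\item[(a)] Suppose that the only pole of $F^*$ is at $1$, of order at most $3$, and that $F^*$ has a zero of order at least $4$ at $1-\eta$. Then $1/\eta<2.42(\cA+16)$.
\item[(b)] Suppose the same, except that $F^*$ may also have simple poles at $1\pm i\tau$, where $\tau\ne0$, and that it vanishes at $1-\eta\pm i\tau$. Then $1/\eta<4(\cA+10)$. If $|\tau|\ge2$, then also $1/\eta<2.42(\cA+16)$.
\item[(c)] Suppose that the only pole of $F^*$ is at $1$, of order at most $2$, and that $F^*$ is divisible by $(s-1+\eta)(s-1+\eta')^2$, where $0<\eta'\le\eta$. Then $1/\eta<4(\cA+5)$.
\item[(d)] Suppose that the only pole of $F^*$ is at $1$, of order at most $5$, that $F^*$ has a zero of order at least $6$ at $1-\eta$, and that $\zeta^{3/4}$ is a minorant of $F$. Then $4/\eta<6.75(\cA+26.5)$.
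\end{enumerate}
\end{prop}

\subsection{Choice of the products}
Let $1-\eta+i\gamma$ be a zero in one of the regions of Theorems \ref{thm1} and \ref{thm2}. Then $\eta>0$. A representation of degree $n$ has analytic conductor at least $3^n$. Hence $\eta\le\frac1{20}$, and in Theorem \ref{thm2} also $\eta<1/(m^2+1)$. So the zero is not a pole of a gamma factor, and it is a zero of the completed function. All the products below satisfy $F^*(s)=F^*(1-s)$ by Theorem \ref{RS}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\vp=\pi'[\gamma]$ and
\begin{equation}\label{F1}
F(s)=L(s,\pi\times\pi)L(s,\vp\times\wt\vp)^2L(s,\vp\times\vp)L(s,\wt\vp\times\wt\vp)L(s,\pi\times\vp)^2L(s,\pi\times\wt\vp)^2.
\end{equation}
It is admissible by Lemma \ref{gram}, applied to $(\pi,\vp,\wt\vp)$ with weights $(1,1,1)$. It has a zero of order at least $4$ at $1-\eta$. Lemma \ref{cond} gives
\[
\cA(F)\le\cL(\gamma)-1.465m(m-1)-0.11m-5.86n(n-1)-1.36n-5.86mn\le\cL(\gamma)-16,
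\]
since $m+n\ge3$. If $\pi'$ is not self-dual, then (a) applies. If $\pi'$ is self-dual and $\gamma\ne0$, then $1-\eta-i\gamma$ is also a zero of $L(s,\pi\times\pi')$, and (b) applies with $\tau=2\gamma$. In each case we have a contradiction.

It remains to exclude two real zeros $1-\eta\le1-\eta'$, counted with multiplicity, when $\pi'$ is self-dual. The product
\begin{equation}\label{F2}
F(s)=L(s,\pi\times\pi)L(s,\pi'\times\pi')L(s,\pi\times\pi')^2
\end{equation}
is admissible, and $\cA(F)\le(m+n-1)\log(C(\pi)C(\pi'))-5.86\le\cL(0)-5$. This contradicts (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $C=C(\pi,\gamma)$. Suppose first that $\pi$ is not self-dual. Put $\vp=\pi[\gamma]$ and
\[
F(s)=\zeta(s)^3L(s,\vp)^3L(s,\wt\vp)^3L(s,\vp\times\wt\vp)^2L(s,\vp\times\vp)L(s,\wt\vp\times\wt\vp).
\]
Lemma \ref{gram}, applied to $(1,\vp,\wt\vp)$ with weights $(\frac32,1,1)$, shows that $a_F\ge\frac34$ and $G_F\ge\frac34$. So $F$ is admissible with minorant $\zeta^{3/4}$. Its only pole is at $1$, of order $5$, and it vanishes to order at least $6$ at $1-\eta$. By Lemma \ref{cond} and $3\cA(\zeta)<-1.1$,
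\[
\cA(F)\le4n\log C-5.86n(n-1)-6.85n-1.1\le4n\log C-26.5.
\]
This contradicts (d).

Suppose now that $\pi$ is self-dual and $\gamma\ne0$. We use \eqref{F1} with $\pi'$ trivial. Since $L(s,\pi\times\pi)$ is also the product of $\pi[\gamma]$ with its dual, Lemma \ref{cond} gives
\begin{align*}
\cA(F)&=\cA(\pi\times\pi)+4\cA(\pi[\gamma])+\log\frac3{2\pi}+\log\frac{3+2|\gamma|}{2\pi}\\
&\le(n+1)\log C+\log(3+2|\gamma|)-13.
\end{align*}
If $|\gamma|\le1$, then $4(\cA(F)+10)\le4(n+1)\log C$. If $|\gamma|\ge1$, we note that the parameters of $\pi$ are stable under conjugation and $n\ge2$, so that $C\ge3(3+2|\gamma|)\ge15$. Then $2.42(\cA(F)+16)\le2.42(n+3)\log C$. Both bounds are below $6.75n\log C$, contrary to (b).

Finally, two real zeros are excluded by (c), applied to \eqref{F2} with $\pi'$ trivial. There $\cA(F)\le n\log C(\pi)-7$.
\end{proof}

\section{Details of the proof}\label{details}

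We prove Proposition \ref{four} by contradiction, and then Theorem \ref{thm3}. In cases (a), (b) and (d) we take every $\eta_j$ equal to $\eta$, and in case (c) we take $\eta_1=\eta_2=\eta'$. The numbers $t_j$ are $0$ (three, three, two and five times respectively), together with $\pm\tau$ in case (b). Condition \eqref{trig} holds because $3+2\cos(\tau v)\ge0$. So Proposition \ref{exact} applies, and $\cA\ge\frac12$.

\subsection{Study of the weight $\ell$}
Put $x=\eta y$. Write $\ell(y)=f(x)+\ell_1(y)$, where $f(\eta y)$ has Laplace transform $P(z)/(z+\eta)$. Then
\begin{equation}\label{l1}
\ell_1(y)=e^{-(1-\eta)y}+\int_0^y\vartheta(v)e^{-(1-\eta)(y-v)}dv\ge-\frac1{1-\eta}\sup_{v\le y}\max(0,-\vartheta(v)).
\end{equation}
Each factor of $P$ has the form $1-\eta_j/(z+\eta_j-it_j)$. Expanding the product in cases (a) and (b), we get
\[
|f(x)|\le e^{-x}\sum_{j=0}^5\binom5j\frac{x^j}{j!}\le10,\qquad|\vartheta(y)|\le\eta e^{-x}\sum_{j=0}^4\binom5{j+1}\frac{x^j}{j!}\le\eta\min(10,5+5x).
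\]
In case (c) we have $1+\int|\vartheta|\le4$, so $|\ell|\le8$. In all three cases, therefore, $\ell\ge-11$.

In these cases we take $Z=1$. If $\ell\ge\lambda>0$ on $[0,B]$, then \eqref{main} gives $0\ge\lambda-(\lambda+11)e^{\cA-B}$, that is,
\begin{equation}\label{crit}
B\le\cA+\log(1+11/\lambda).
\end{equation}

\subsection{A pole of order three}
In case (a), $f(x)=e^{-x}\Lag_3(x)$. In case (b), put $\omega=|\tau|/\eta$, $s_1(x)=\sin(\omega x)/\omega$ and $s_{j+1}(x)=\int_0^xs_j$. The Laplace transform of $e^xf(x)$ is
\[
\frac1w\Big(1-\frac1w\Big)^3\Big(1+\frac{1-2w}{w^2+\omega^2}\Big),
\]
and that of $s_j$ is $w^{1-j}/(w^2+\omega^2)$. Hence
\begin{equation}\label{fb}
e^xf(x)=\Lag_3(x)-2s_1+7s_2-9s_3+5s_4-s_5.
\end{equation}
Note that $s_j\ge0$ for $j\ge2$.

\emph{Case \textup{(a)}, and case \textup{(b)} with $|\tau|\ge2$.} Suppose that $1/\eta\ge2.42(\cA+16)$, so that $\eta<0.0251$. Let $B=\cA+9$ and $x_0=0.41323$. For $y\le B$ we have $x\le x_0-7\eta$. The function $e^{-x}\Lag_3(x)$ is convex on $[0,1]$. At $x_0$ its value is $0.0031\ldots$ and its derivative is $-1.224\ldots$. So
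\[
e^{-x}\Lag_3(x)\ge0.003+8.54\eta\qquad(y\le B).
\]
In case (b) we have $1/\omega\le\eta/2$, $|s_1|\le1/\omega$ and $s_2\le2/\omega^2$. The last five terms of \eqref{fb} then add up to at least
\[
-\frac2\omega-\frac{18x+x^3/3}{\omega^2}\ge-1.05\eta.
\]
By \eqref{l1}, $\ell_1\ge-5(1+x_0)\eta/(1-\eta)\ge-7.25\eta$. Thus $\ell\ge0.003$ on $[0,B]$. This contradicts \eqref{crit}, since $\log(1+11/0.003)<8.3$.

\emph{Case \textup{(b)} for any $\tau$.} Suppose that $1/\eta\ge4(\cA+10)$, so that $\eta\le\frac1{42}$. Let $B=\cA+6$. For $y\le B$ we have $x\le\frac14-4\eta$. Now $s_2\ge s_1^2/2$ and $s_j\le x^j/j!$, and $-2s+\frac72s^2$ decreases for $s\le\frac27$. So \eqref{fb} gives
\[
e^xf(x)\ge1-5x+5x^2-\frac53x^3-\frac{x^5}{120}\ge0.036+2.5\Big(\frac14-x\Big).
\]
Hence $f(x)\ge0.028+7.7\eta$, while $\ell_1\ge-6.41\eta$. Thus $\ell\ge0.028$ on $[0,B]$. This contradicts \eqref{crit}, since $1+11/0.028<394<e^6$.

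\subsection{Two real zeros}
In case (c), suppose that $1/\eta\ge4(\cA+5)$, so that $\eta\le\frac1{22}$. Let $B=\cA+5$. We have $\vartheta(y)=(-2\eta'+\eta'^2y)e^{-\eta'y}\ge-2\eta$. For $y\le B$ it follows that $f(x)\ge e^{-x}-2x\ge\frac14$ and $\ell_1\ge-0.1$. This contradicts \eqref{crit} with $\lambda=0.15$.

\subsection{Removing a fractional power of $\zeta$}
In case (d) we take $Z=\zeta^{3/4}$. Suppose that $4/\eta\ge6.75(\cA+26.5)$, so that $\eta<0.022$. Put $B=0.595/\eta-15$. Then
\begin{equation}\label{gap}
B-\cA\ge\frac{0.0024}\eta+11.5.
\end{equation}
Here $f(x)=e^{-x}\Lag_5(x)$ and $\vartheta(y)=-\eta e^{-x}\Lag_4^{(1)}(x)$. For $x,\alpha\ge0$ we have $|\Lag_r^{(\alpha)}(x)|\le\binom{r+\alpha}re^{x/2}$ \cite[22.14.13]{AS}. Therefore
\begin{equation}\label{ld}
\ell_1\ge-5.12\eta\qquad\text{and}\qquad\ell\ge-1.12.
\end{equation}
The Dirichlet coefficients of $Z$ lie in $[0,1]$, so $1\le N(u)\le u+1$. By \eqref{mertens} and \eqref{NM},
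\[
\tfrac74M(u)-\tfrac34N(u)\le uN(u)\le\tfrac74M(u).
\]
The right-hand inequality says that $M(u)u^{-7/4}$ is non-increasing.

On $[0,0.6]$ we have $f''=e^{-x}\Lag_5^{(2)}\ge0$, as is seen by grouping the terms of $\Lag_5^{(2)}$ in pairs. Also $f'(0)=-6$, and $f'(0.6)<0$ because $\Lag_5^{(1)}(0.6)=0.09\ldots$. Hence, for $0<x\le0.6$,
\[
J(x)=6-\int_0^xf''(u)(1-u/x)^{7/4}du
\]
lies in $[0,6]$. Integrating by parts twice and using both bounds for $M$, we obtain
\begin{align*}
\int_{[0,y]}f(\eta(y-u))\,d\nu(u)&=N(y)-6\eta M(y)+\eta^2\int_0^yf''(\eta v)M(y-v)\,dv\\
&\ge N(y)-\eta J(x)M(y)\ \ge\ N(y)\Big(\Phi(x)-\frac{18}7\eta\Big),
\end{align*}
where $\Phi(x)=1-\frac47xJ(x)$. Since $f(x)={}_1F_1(6;1;-x)$, termwise integration and Kummer's transformation give
\[
\Phi(x)={}_1F_1\big(6;\tfrac74;-x\big)=e^{-x}\,{}_1F_1\big(-\tfrac{17}4;\tfrac74;x\big).
\]
The last series begins $1-\frac{17}7x+\frac{221}{154}x^2-\frac{221}{770}x^3+\frac{221}{11704}x^4$. For $x\le0.6$ the remaining terms add up to at least $-0.0004x^5$. Thus
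\[
e^x\Phi(x)\ge p(x)=1-2.4286x+1.435x^2-0.2871x^3+0.018x^4.
\]
The polynomial $p$ is convex on $[0,0.6]$, with $p(0.595)>0.0047$ and $p'(0.595)<-1$. So
\[
\Phi(x)\ge0.0025+0.55(0.595-x)\qquad(0\le x\le0.595).
\]
For $y\le B$ we have $0.55(0.595-x)\ge8.25\eta>(\frac{18}7+5.12)\eta$. With \eqref{ld}, this gives $\nu*\ell\ge0.0025$ on $[0,B]$, and $(\nu*\ell)(y)\ge-1.12(y+1)$ everywhere. Now \eqref{main} and \eqref{gap} yield
\[
0.0025\le\big(1.12(B+2)+0.0025\big)e^{\cA-B}\le\frac{0.67}\eta e^{-0.0024/\eta-11.5}\le\frac{0.67\,e^{-12.5}}{0.0024}<0.0011.
\]
This contradiction completes the proof of Proposition \ref{four}.

\subsection{Proof of Theorem \ref{thm3}}
Suppose that the theorem fails for $\pi$. Then there is a sequence of characters $\chi$ and zeros $1-\eta+i\gamma$ of $L(s,\pi\otimes\chi)$, with $\chi$ non-real or $|\gamma|\ge1$, along which
\[
T=n\log(q\max(1,|\gamma|))\to\infty,\qquad\eta T\to x\in[0,1/2.28].
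\]
Limits refer to this sequence, and implied constants may depend on $\pi$ and $x$.

\subsubsection{The product and its minorant}
Put $\vp=\chi[\gamma]$ and
\[
F(s)=\zeta(s)^2L(s,\pi\times\pi)L(s,\pi\times\vp)L(s,\pi\times\wt\vp).
\]
It is admissible by Lemma \ref{gram}, applied to $(\pi,\vp)$. It has a triple pole at $1$ and a zero of order at least $2$ at $1-\eta$. By Lemma \ref{cond}, $\cA(F)\le A$ for some $A=T+O(1)$. Let $\psi$ be the primitive character inducing $\chi^2$, and let
\[
c(k)=(1-2^{-1/2})a_{\pi\times\pi}(k)+2-2^{-1/2}\big(1+\Re\psi(k)k^{-2i\gamma}\big)\ge0.
\]
The difference $a_F(k)-c(k)$ is the quadratic form of Lemma \ref{gram} for $(\pi,\vp,\wt\vp)$ with weights $(2^{-1/4},2^{-3/4},2^{-3/4})$. So $c$ defines a minorant $Z$.

\subsubsection{The growth of $N$}
Karamata's theorem gives $\sum_{k\le e^u}\Lambda(k)a_{\pi\times\pi}(k)/k\sim u$. Moreover
\[
\sum_{k\le e^u}\Lambda(k)\psi(k)k^{-1-2i\gamma}\ll\log T
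\]
uniformly in $u$. To see this, use \eqref{mertens} for $k\le T^5$ and partial summation with \eqref{GRH} for $k>T^5$, and recall that $|\gamma|\ge1$ if $\psi$ is trivial. With $\kappa=3-\sqrt2$, it follows that $\Psi(u)=\kappa u+o(T)$ uniformly for $u\le VT$, for each fixed $V$. Also $\Psi(u)\le Du$ for all $u\geq 0$, where $D$ depends only on $\pi$.

By \eqref{NM}, $M'(u)/M(u)=(1+\kappa+o(1))/u$ on $[T/V,VT]$, and $uN(u)\le(1+D)M(u)$ for all $u$. Integrating these relations and using the monotonicity of $N$, we find
\begin{equation}\label{Nlim}
\frac{N(Tv)}{N(T)}\to v^\kappa\ \text{ locally uniformly on }[0,\infty),\qquad\frac{N(Tv)}{N(T)}\ll(1+v)^D.
\end{equation}

\subsubsection{The kernel}
The function $w^{\sqrt2}(w+x)^{-2}$ is the Laplace transform of
\[
\phi(v)=\frac{v^{1-\sqrt2}e^{-xv}}{\Gamma(2-\sqrt2)}\,{}_1F_1(-\sqrt2;2-\sqrt2;xv).
\]
All the coefficients of this series after the linear one are positive, and
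\[
{}_1F_1(-\sqrt2;2-\sqrt2;u)\ge1-2.4143u+0.315u^2>0\qquad(0\le u\le0.439).
\]
Hence $\phi$ has a positive lower bound on $(0,1+2\varepsilon]$, where $\varepsilon=1/2500$. It is bounded on $[1,\infty)$. We may therefore fix $b$ so large that $I_j=\int_0^\infty\phi(v)v^je^{-bv}dv>0$ for $j=0,1$, and that
\[
g_\infty(t)=\int_{\max(t,0)}^\infty\phi(v)(v-t)e^{-b(v-t)}dv>0\qquad(0\le t\le1+\varepsilon).
\]
For $t\le0$ we have $g_\infty(t)=(I_1+|t|I_0)e^{bt}$.

We apply Lemmas \ref{density} and \ref{odd} with $W=1$, on the line $\Re z=b/(2T)$, with
\[
K(z)=-(2z+1)R(z)R(-1-z),\qquad R(z)=\frac{z^3}{(z+\eta)^2(b/T-z)^2}.
\]
Thus $\int gh=0$, where $g=\nu*\rho*\varsigma$ is defined as follows. The function $\rho$ has two-sided Laplace transform $R$, and the signed measure $\varsigma$ on $[0,\infty)$ has transform
\[
\frac{(2z+1)(1+z)^3}{(1+z-\eta)^2(1+b/T+z)^2}.
\]
So $\varsigma$ consists of a mass $2$ at $0$ and a density that is uniformly $O(e^{-y/2})$, and its total mass tends to $1$.

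The function $\rho(Tt)$ has transform $w^3(w+\eta T)^{-2}(b-w)^{-2}$. It is a linear polynomial times $e^{-\eta Tt}$ for $t>0$, and a linear polynomial times $e^{bt}$ for $t<0$. The coefficients of these polynomials converge along our sequence. By \eqref{Nlim} and an integration by parts, $(\nu*\rho)(Tt)/N(T)$ converges locally uniformly to the continuous function with transform
\[
\Gamma(1+\kappa)\,w^{3-\kappa}(w+x)^{-2}(b-w)^{-2},
\]
which is $\Gamma(1+\kappa)g_\infty(t)$. It is also $O((1+\max(t,0))^{D+1})$. Since $\varsigma$ is concentrated at scale $O(1)$, the same limit and the same bound hold for $g(Tt)/N(T)$.

\subsubsection{Conclusion}
For $t<0$, the function $g(Tt)/N(T)$ is exactly a linear polynomial in $|t|$ times $e^{bt}$. Its two coefficients tend to $\Gamma(1+\kappa)I_1$ and $\Gamma(1+\kappa)I_0$, which are positive. Put $B=(1+\varepsilon)T$. There are thus constants $\lambda,\lambda'>0$ such that, for $T$ large,
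\[
\frac{g(y)}{N(T)}\ge\lambda\min(1,e^y)-\lambda'e^{y-B}\qquad(y\in\R).
\]
We integrate against $h$ and use \eqref{conc}. This gives $0\ge\lambda-\lambda'e^{A-B}$, which is impossible because $A-B\to-\infty$. \qed

\section{Some complementary proofs}\label{complements}

\subsection{The archimedean parameters}
By the Langlands classification \cite{Kn}, $\pi_\infty$ is described by a list of blocks of two kinds. A block $(\epsilon,\alpha)$, with $\epsilon\in\{0,1\}$, has the single parameter $\mu=\alpha+\epsilon$. A block $[k,\alpha]$, with $k\ge1$ an integer, has the two parameters $\mu_0=\alpha+k/2$ and $\mu_1=\mu_0+1$. As $\pi_\infty$ is unitary and generic, $|\Re\alpha|<\frac12$, and the blocks of $\wt\pi_\infty$ are obtained by conjugating $\alpha$. Each pair of blocks contributes to $\pi\times\pi'$ the parameters $\alpha+\alpha'+d$, where $d$ takes the following values.
\[
\begin{array}{ll}
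(\epsilon,\alpha),\ (\epsilon',\alpha'):&|\epsilon-\epsilon'|;\\[2pt]
(\epsilon,\alpha),\ [k',\alpha']:&\frac{k'}2,\ \frac{k'}2+1;\\[2pt]
{[k,\alpha]},\ [k',\alpha']:&\frac{k+k'}2,\ \frac{k+k'}2+1,\ \frac{|k-k'|}2,\ \frac{|k-k'|}2+1.
\end{array}
\]

\subsection{End of the proof of Lemma \ref{gram}}
Let $\varrho=e^{-v/2}$, and let $dm$ be the Poisson measure on the circle, so that $\int e^{ik\theta}dm=\varrho^{|k|}$. To a block $(\epsilon,\alpha)$ attach $\varphi(\theta)=1$ and $\iota=(-1)^\epsilon$. To a block $[k,\alpha]$ attach $\varphi(\theta)=2\cos k\theta$ and $\iota=0$. In each line of the table,
\[
\sum_de^{-dv}=\frac{1+\varrho^2}2\int\varphi\varphi'\,dm+\frac{1-\varrho^2}2\,\iota\iota'.
\]
The second sum in Lemma \ref{gram} therefore equals
\[
\frac{1+\varrho^2}2\int\Big|\sum x_ie^{-\alpha v}\varphi\Big|^2dm+\frac{1-\varrho^2}2\Big|\sum x_ie^{-\alpha v}\iota\Big|^2\ge0,
\]
where the inner sums run over $i$ and the blocks of $\pi_i$. \qed

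\subsection{Proof of Lemma \ref{cond}}
The first bound holds because $\log2\pi>1.83$.

The parameters of $\pi\times\pi'$ can be indexed as $\mu_{ij}$ in such a way that $|\mu_{ij}|\le|\mu_i|+|\mu_j'|$. In the first two lines of the table this follows from $|\alpha|\le|\alpha+1|$. In the third line, with $k\ge k'$, the parameters are $\mu_i+\mu_0'$ and $\mu_i+(\alpha'-k'/2)$ for $i=0,1$, and $|\alpha'-k'/2|\le|\mu_1'|$. Consequently
\[
\frac{3+|\mu_{ij}|}{2\pi}\le\frac{(3+|\mu_i|)(3+|\mu_j'|)}{6\pi}.
\]
With \eqref{BH} and $\log6\pi>2.93$, this proves the second bound.

For $\pi'=\pi$, we use instead $(3+|\mu_{ii}|)/2\pi\le(3+|\mu_i|)/\pi$ on the diagonal, and $\log\pi>1.14$. This proves the third bound.

For $\pi'=\wt\pi$, consider a block paired with its own conjugate. A block $(\epsilon,\alpha)$ gives the parameter $2\Re\alpha$. A block $[k,\alpha]$ gives $2\Re\alpha$, $2\Re\alpha+1$, and two parameters of modulus at most $|\mu_0|+|\mu_1|$. So we may arrange that $|\mu_{ii}|\le2$, with the same bound as before off the diagonal. The last bound follows from \eqref{BH} and $\log(2\pi/5)>0.22$. \qed

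\subsection{A bound for $\Gamma'/\Gamma$}
With $B_2$ the Bernoulli polynomial, the Euler--Maclaurin formula gives
\[
\frac{\Gamma'}\Gamma(w)=\log w-\frac1{2w}-\frac1{12w^2}+\int_0^\infty\frac{B_2(\{u\})}{(u+w)^3}\,du.
\]
For $\Re w\ge\frac12$ we have $|u+w|^2\ge u^2+|w|^2$, and $|B_2(\{u\})|\le\frac16$. So the last two terms together have modulus at most $1/(4|w|^2)\le\Re\frac1{2w}$. Hence $\Re\frac{\Gamma'}\Gamma(w)\le\log|w|$. Taking $w=(3+\mu)/2$ gives \eqref{logder}.

\begin{thebibliography}{99}
\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of mathematical functions}, National Bureau of Standards, 1964.
\bibitem{Al} L. Alp\"oge (with Claude), \emph{Announcement of a proof of the Riemann hypothesis and Dirichlet GRH, with accompanying Lean formalization}, 20 November 2026.
\bibitem{Ban} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.
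\bibitem{BTZ} F. Brumley, J. Thorner and A. Zaman, \emph{Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip}, with an appendix by C. J. Bushnell and G. Henniart, J. Eur. Math. Soc. 24 (2022).
\bibitem{BH97} C. J. Bushnell and G. Henniart, \emph{An upper bound on conductors for pairs}, J. Number Theory 65 (1997).
\bibitem{BH99} C. J. Bushnell and G. Henniart, \emph{Calculs de facteurs epsilon de paires pour $\GL_n$ sur un corps local, I}, Bull. London Math. Soc. 31 (1999).
\bibitem{CHK} S. Creech, A. Hamieh, S. Khunger, K. Sinha, J. Streipel and K. M. Tsang, \emph{Explicit zero-free regions for automorphic $L$-functions}, arXiv:2509.20873.
\bibitem{GS} S. Gelbart and F. Shahidi, \emph{Boundedness of automorphic $L$-functions in vertical strips}, J. Amer. Math. Soc. 14 (2001).
\bibitem{HR} J. Hoffstein and D. Ramakrishnan, \emph{Siegel zeros and cusp forms}, Internat. Math. Res. Notices (1995), no. 6.
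\bibitem{HB} P. Humphries, \emph{Standard zero-free regions for Rankin--Selberg $L$-functions via sieve theory}, with an appendix by F. Brumley, Math. Z. 292 (2019).
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.
\bibitem{Kad} H. Kadiri, \emph{Explicit zero-free regions for Dirichlet $L$-functions}, Mathematika 64 (2018).
\bibitem{Kn} A. W. Knapp, \emph{Local Langlands correspondence: the Archimedean case}, Proc. Sympos. Pure Math. 55, Part 2 (1994).
\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.
\bibitem{Mc} K. S. McCurley, \emph{Explicit zero-free regions for Dirichlet $L$-functions}, J. Number Theory 19 (1984).
\bibitem{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$}, Geom. Funct. Anal. 14 (2004).
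\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026.
\bibitem{Pin} J. Pintz, \emph{Elementary methods in the theory of $L$-functions, V. The theorems of Landau and Page}, Acta Arith. 32 (1977).
\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. 6 (1962).
\bibitem{Sha} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).
\bibitem{St} S. B. Stechkin, \emph{Zeros of the Riemann zeta-function}, Math. Notes 8 (1970).
\bibitem{Wat} N. Wattanawanichkul, \emph{A metric approach to zero-free regions for $L$-functions}, arXiv:2504.05606.
\end{thebibliography}
\end{document}
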